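\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ov}{\overline}

\title{An explicit Lagrangian sphere in a rigid Calabi-Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Greer's theorem that a rigid projective Calabi-Yau threefold can contain an essential Lagrangian sphere, which is then not a vanishing cycle. Our sphere is a component of a real locus, cut out by one trigonometric equation.
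\end{abstract}

\maketitle

\section{Introduction}
\noindent
When a projective manifold acquires a node, with local model $z_0^2+\dots+z_n^2=t$, the real points of the fiber over $t>0$ form a sphere which shrinks to a point as $t\to 0$. This sphere, the vanishing cycle, is Lagrangian. Donaldson \cite{donaldson} asked about the converse.

\begin{question}\label{q}
Does every Lagrangian sphere in a projective manifold, equipped with a K\"ahler form, occur as a vanishing cycle in some nodal degeneration?
\end{question}

\noindent
Smith and Thomas \cite[Lemma 4.4]{st} observed that a homologically non-trivial (essential) Lagrangian sphere in a rigid Calabi-Yau threefold would be a counterexample. Greer \cite{greer} showed that such spheres exist. We give a simpler proof of his theorem.

\begin{thm}[Greer]\label{main}
There is a rigid, simply connected, projective Calabi-Yau threefold $\hat X$ containing an embedded $3$-sphere $L$ which is Lagrangian for a K\"ahler form and satisfies $[L]\neq 0$ in $H_3(\hat X,\Q)$.
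\end{thm}

\noindent
The threefold is a smooth compactification of a dense open subset of
$$\prod_{j=1}^3(1+x_j)(1+y_j)=1,\qquad x_1x_2x_3=y_1y_2y_3=1.$$
It has an antiholomorphic involution, which sends each coordinate $z$ to $1/\bar z$. Putting $x_j=e^{i\alpha_j}$ and $y_j=e^{i\beta_j}$, we find among the fixed points the set
$$L:\qquad \prod_{j=1}^3\cos\frac{\alpha_j}{2}\cos\frac{\beta_j}{2}=\frac1{64},\qquad \sum\alpha_j=\sum\beta_j=0,\qquad |\alpha_j|,|\beta_j|<\pi .$$
This is a sphere because it bounds a star-shaped region of $\R^4$. It is Lagrangian because the involution reverses a K\"ahler form. It is essential because a holomorphic $3$-form restricts to a real volume form on it.

In \cite{greer}, the sphere is swept out by symplectic parallel transport. The K\"ahler form is obtained from a smoothing and an auxiliary $4$-chain, by the conifold transition method of \cite{sty}. The homology class is detected by intersecting with a second sphere, using monodromy matrices in $\Gamma_1(6)$. The involution replaces all three steps. It also shows that $L$ is special Lagrangian for a Ricci-flat metric. Greer's method applies to four threefolds; we use only one of them, which is all that Theorem \ref{main} requires.

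\medskip\noindent
{\bf Earlier work.} The threefold comes from Schoen's construction \cite{schoen}. Up to the choice of small resolution, it is $\hat W^2$ in Sch\"utt's paper \cite{schuett}, and the example of Euler characteristic $80$ in \cite{greer}. The count which proves its rigidity is Schoen's, and is also the one used by Greer; we include it in full. Our sphere is fibered over an interval by products of vanishing circles, like those of \cite{sty,st,greer}. It is well known that real loci are special Lagrangian; see \cite{bryant}. Spherical components of real Lagrangians in the smooth, non-rigid Schoen manifold appear in \cite{ap}. What is added here is a real structure on a rigid example which has a sphere in its real locus.

\section{The Construction}
\noindent
On the torus $T=\{x\in(\C^*)^3: x_1x_2x_3=1\}$, consider the function and the antiholomorphic involution
$$\nu(x)=(1+x_1)(1+x_2)(1+x_3),\qquad \sigma(x)=(1/\bar x_1,\,1/\bar x_2,\,1/\bar x_3).$$
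They satisfy $\nu\circ\sigma=\bar\nu$. The closure of $T$ in $(\P^1)^3$ is the del Pezzo surface of degree $6$, and its boundary is the anticanonical hexagon of lines $\{x_j=0,\ x_k=\infty\}$, $j\ne k$. The polar divisor of $\nu$ is this hexagon, and its zero divisor is the triangle of curves $\{x_j=-1\}$. The two meet transversally, at the six permutations of $(0,\infty,-1)$. Blowing up these points gives a rational elliptic surface
$$\nu:S\to\P^1$$
of Picard rank $10$. Its fibers $S_t$ are anticanonical, the six exceptional curves are sections, and $\sigma$ extends to $S$.

Substituting $x=(u/v,v/w,w/u)$ identifies $\nu$ with the pencil
$$(u+v)(v+w)(w+u)=t\,uvw$$
from Beauville's list \cite{beauville}. Its singular fibers are as follows.
$$
\begin{array}{c|cccc}
t&\infty&0&-1&8\\ \hline
\text{Kodaira type}& I_6&I_3&I_2&I_1\\
\text{components}& A_i\ (i\in\Z/6)&B_i\ (i\in\Z/3)&C_i\ (i\in\Z/2)&
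\end{array}
$$
The first two are the hexagon and the triangle, with sides numbered cyclically. The last two account for the remaining critical points of $\nu$, which are the three points of $T$ with $x_1=x_2=x_3$. The involution exchanges opposite sides of the hexagon and preserves each side of the triangle:
$$\sigma(A_i)=A_{i+3},\qquad \sigma(B_i)=B_i.$$
It also permutes $\{C_0,C_1\}$. Now define
$$X=\{(p,q)\in S\times S:\ \nu(q)=1/\nu(p)\},$$
and let $\sigma$ act on $X$ diagonally. The map $(p,q)\mapsto\nu(p)$ has fiber $S_t\times S_{1/t}$ over $t$. A point $(p,q)$ of $X$ is singular only when $p$ and $q$ are both critical points of $\nu$. Since $S_{1/8}$ is smooth, this happens only over $t=\infty,0,-1$, where the fibers are $I_6\times I_3$, $I_3\times I_6$ and $I_2\times I_2$. So $X$ has $18+18+4=40$ singular points. Each is a node $ab=cd$, where $ab=0$ and $cd=0$ are local equations for $S_t$ and $S_{1/t}$.

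\begin{prop}\label{res}
There is a projective small resolution $\hat X\to X$ to which $\sigma$ lifts.
\end{prop}
\begin{proof}
Reading the index of $B$ modulo $3$, list the following surfaces in $X$:
$$A_i\times B_i,\quad B_i\times A_i\quad (i\in\Z/6),\qquad C_0\times C_0,\quad C_1\times C_1.$$
Let $\I$ be the product of their ideal sheaves, and let $\hat X$ be the blow-up of $\I$. It is projective, and $\sigma$ lifts because it permutes the list. On the smooth locus of $X$ the ideal $\I$ is invertible, so nothing changes there.

Four fiber components pass through each node. Locally they form two pairs of opposite planes, $\{a=c=0\},\{b=d=0\}$ and $\{a=d=0\},\{b=c=0\}$. At the node $(A_i\cap A_{i+1})\times(B_j\cap B_{j+1})$, the listed ones are
$$
\begin{array}{ll}
A_i\times B_j\ \text{ and its opposite }\ A_{i+1}\times B_{j+1}&\text{if } i\equiv j \pmod 3,\\
A_i\times B_{j+1}&\text{if } i\equiv j+1 \pmod 3,\\
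A_{i+1}\times B_j&\text{if } i\equiv j-1 \pmod 3.
\end{array}
$$
The nodes over $0$ are symmetric to these. At a node over $-1$, the listed planes $C_0\times C_0$ and $C_1\times C_1$ are opposite. So after renaming coordinates, $\I$ is $(a,c)$ or $(a,c)(b,d)$ near each node. The ideals $(a,c)$ and $(b,d)$ have the same blow-up, the closure of the graph of $[a:c]=[d:b]$. This is a small resolution of the node, and it is also the blow-up of their product.
\end{proof}

\noindent
Write $f:\hat X\to\P^1$ for the induced fibration. Its fibers are connected, so $\hat X$ is connected.

\begin{prop}\label{cy}
The threefold $\hat X$ is simply connected and has trivial canonical bundle.
\end{prop}
\begin{proof}
The divisor $X\subset S\times S$ is the preimage of a $(1,1)$-curve in $\P^1\times\P^1$, so it is anticanonical. By adjunction, $K_{\hat X}$ is trivial away from the $40$ exceptional curves. These have codimension $2$, so $K_{\hat X}$ is trivial.

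Fix a section $O\subset S$ of $\nu$. The surfaces $X\cap(S\times O)$ and $X\cap(O\times S)$ are copies of $S$ which miss the nodes, so they lie in $\hat X$. Over its regular values, $f$ is a fiber bundle $U$, with a section given by the intersection of these two surfaces. Hence $\pi_1(U)$ is generated by loops in this section and in the two factors of one fiber. Each such loop lies in one of the two copies of $S$, which is simply connected. Since $U$ is Zariski open, $\pi_1(U)\to\pi_1(\hat X)$ is onto, and so $\pi_1(\hat X)=1$.
\end{proof}

\begin{prop}\label{rigid}
The threefold $\hat X$ is rigid: $h^1(T_{\hat X})=h^{2,1}(\hat X)=0$.
\end{prop}
\begin{proof}
The first equality holds because $T_{\hat X}\simeq\Omega^2_{\hat X}$. By Prop.~\ref{cy} and Serre duality, $h^{0,1}=h^{0,2}=0$, so $h^{1,1}$ is the Picard rank $\rho$. A fiber of $X$ with a smooth elliptic factor has Euler characteristic $0$, and $\chi(I_b)=b$, so $\chi(X)=18+18+4=40$. Replacing each node by a $\P^1$ gives
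$$2(\rho-h^{2,1})=\chi(\hat X)=80.$$
It therefore suffices to show that $\rho\leq 40$.

Let $E\times E'$ be the generic fiber of $f$, a product of elliptic curves over $\C(t)$. The kernel of $\Pic(\hat X)\to\Pic(E\times E')$ is generated by components of fibers. The reducible fibers have $18$, $18$ and $4$ components, and all fibers are linearly equivalent. So the kernel has rank at most $1+17+17+3=38$. On the other hand,
$$\Pic(E\times E')\simeq\Pic(E)\oplus\Pic(E')\oplus\Hom(E,E').$$
The last summand is zero: $E$ has bad reduction at $t=8$ and $E'$ does not, so they are not isogenous. The group $\Pic(E)$ is the quotient of $\Pic(S)$ by the span of the fiber components. By Zariski's lemma this span has rank $1+5+2+1=9$, so $\Pic(E)$ has rank $1$. The same holds for $E'$. Thus $\rho\leq 38+2=40$.
\end{proof}

\begin{prop}\label{sphere}
The involution $\sigma$ fixes pointwise an embedded $3$-sphere $L\subset\hat X$, which is Lagrangian for a K\"ahler form.
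\end{prop}
\begin{proof}
Let $P=\{\alpha\in(-\pi,\pi)^3:\alpha_1+\alpha_2+\alpha_3=0\}$. Setting $x_j=e^{i\alpha_j}$ embeds $P$ in $T\subset S$, and $\sigma$ fixes it pointwise. Since $1+e^{i\alpha_j}=2e^{i\alpha_j/2}\cos(\alpha_j/2)$, on $P$ we have
$$\nu=8\prod_{j=1}^3\cos\frac{\alpha_j}{2}\ \in\ (0,8].$$
So $L=X\cap(P\times P)$ misses the nodes and may be regarded as a subset of $\hat X$. It is the level set $g=1$ of the function
$$g(\alpha,\beta)=64\prod_{j=1}^3\cos\frac{\alpha_j}{2}\cos\frac{\beta_j}{2}$$
on $P\times P$, a bounded convex neighborhood of the origin in $\R^4$. Follow a ray from the origin to the boundary of $P\times P$. All six cosines are positive and non-increasing along the way, and at least one has negative derivative after the start. So $g$ falls from $64$ to $0$ with negative derivative, and the ray meets $L$ exactly once, transversally. Radial projection is therefore a diffeomorphism $L\to S^3$.

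Take any K\"ahler form $\omega_0$ on $\hat X$. As $\sigma$ is antiholomorphic, $\omega=\omega_0-\sigma^*\omega_0$ is also K\"ahler, and $\sigma^*\omega=-\omega$. Restricting this identity to $L$, where $\sigma$ is the identity, gives $\omega|_L=0$.
\end{proof}

\section{Homology class of $L$}
\noindent
We detect the class of $L$ by its period.

\begin{prop}\label{ess}
If $\Omega$ is a nonzero holomorphic $3$-form on $\hat X$, then $\int_L\Omega\neq0$.
\end{prop}
\begin{proof}
The map $\Omega\mapsto\ov{\sigma^*\Omega}$ is an antilinear involution of the line $H^0(K_{\hat X})$. After rescaling $\Omega$, we may therefore assume that $\sigma^*\Omega=\ov\Omega$. Then $\Omega|_L$ is real. Since $L$ is Lagrangian, a real basis of $T_zL$ is a complex basis of $T_z\hat X$ for each $z\in L$. As $\Omega$ has no zeros, neither does $\Omega|_L$. So $\Omega|_L$ is a volume form on $L$, and its integral is nonzero.
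\end{proof}

\noindent
The form $\Omega$ is closed, so $[L]\neq0$ in $H_3(\hat X,\Q)$. Together with Props.~\ref{res}--\ref{sphere}, this proves Theorem \ref{main}.

\begin{remark}
By uniqueness in Yau's theorem, $\sigma$ also reverses the Ricci-flat K\"ahler form in the class $[\omega]$. Hence $L$ is special Lagrangian for that metric.
\end{remark}

\section{Degenerations of $\hat X$}
\noindent
It remains to explain why Theorem \ref{main} answers Question \ref{q}. This implication is due to Smith and Thomas \cite{st}. We deduce it from the monodromy bound of \cite{greer}, which standard Hodge theory \cite{voisin} gives without any knowledge of the automorphisms of $\hat X$. By a degeneration we mean a proper flat family over a disk whose fibers away from the origin are K\"ahler manifolds, one of them being $\hat X$.

\begin{prop}
The monodromy $M$ of any degeneration of $\hat X$ has order at most $6$ on $H_3(\hat X,\Q)$. If the degeneration is nodal, then $L$ is not one of its vanishing cycles.
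\end{prop}
\begin{proof}
Hodge numbers are constant in a smooth family of compact K\"ahler manifolds. So by Prop.~\ref{rigid}, $H^3$ has rank $2$ over the punctured disk, and its Hodge filtration satisfies $F^2=F^3=H^{3,0}$. Griffiths transversality, $\nabla F^3\subset F^2\otimes\Omega^1$, then says that the line $H^{3,0}$ is flat. Thus $M\in SL_2(\Z)$ preserves a non-real line in $\C^2$. It fixes a point of the upper half plane, so its order $n$ is at most $6$.

Suppose that the degeneration is nodal, with local equation $\sum z_i^2=t^{m_k}$ and vanishing cycle $\delta_k$ at the $k$-th node. The $\delta_k$ are disjoint, and the Picard--Lefschetz formula gives
$$0=\langle \gamma,M^n\gamma-\gamma\rangle=\pm\, n\sum_k m_k\langle \gamma,\delta_k\rangle^2$$
for every $\gamma\in H_3(\hat X,\Q)$. By Poincar\'e duality, each $\delta_k$ is zero in $H_3(\hat X,\Q)$, whereas $[L]$ is not.
\end{proof}

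\end{document}
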